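\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Lmin}{L_{\min}}

\title[Asymptotic semistability of Frobenius direct images]
{Asymptotic semistability of Frobenius direct images over non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
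Let $(X,H)$ be a polarized smooth projective variety of dimension $n$ in characteristic $p>0$. If $X$ is not uniruled, we prove that the instability of the iterated Frobenius direct images of any torsion free sheaf $W$ satisfies $\I(F^e_*W)\le p^{-e}(\I(W)+2K_X\cdot H^{n-1})$, and that all the bundles $F^e_*\omega_X$ are generically nef. Nothing is assumed about $p$, the rank of $W$ or the cotangent bundle. For arbitrary $X$, we compute the limit of $\mu_{\max}(F^e_*\sO_X)$ from the canonical degrees of the purely inseparable covers of $X$. This determines exactly when Frobenius direct images are asymptotically semistable.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth projective variety of dimension $n\ge 1$ over $k$, and let $F:X\to X$ be the absolute Frobenius morphism. We fix an ample divisor $H$ and put
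$$d=K_X\cdot H^{n-1}.$$

The slope of a nonzero torsion free sheaf $W$ is $\mu(W)=c_1(W)\cdot H^{n-1}/\rk(W)$. We write $\mu_{\max}(W)$ and $\mu_{\min}(W)$ for the extreme slopes in its Harder--Narasimhan filtration. Their difference $\I(W)$ is the \emph{instability} of $W$, and it vanishes precisely for semistable sheaves. Following Langer \cite{La1}, we also use
$$\Lmax(W)=\lim_{l\to\infty}\frac{\mu_{\max}(F^{l*}W)}{p^l},\qquad
\Lmin(W)=\lim_{l\to\infty}\frac{\mu_{\min}(F^{l*}W)}{p^l}.$$
We call $W$ \emph{strongly semistable} if $\Lmax(W)=\Lmin(W)$, and \emph{generically nef} if $\Lmin(W)\ge0$.

On curves of genus $g\ge2$, the functor $F_*$ preserves semistability by Mehta--Pauly \cite{MP} and stability by Sun \cite{S1}. On surfaces with $\Omega^1_X$ semistable of positive slope, line bundles were treated by Kitadai--Sumihiro \cite{KS} and Sun \cite{S2}, and bundles of rank $r$ with $p\ge r(r-1)^2+1$ by Liu--Zhou \cite{LZ}. In any dimension, when $d\ge0$, Sun \cite[Corollary 4.9]{S1} proved
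$$\I(F_*W)\le p^{n-1}\rk(W)\cdot\max_{\ell}\,\I(W\otimes \mathrm T^{\ell}(\Omega^1_X)),$$
where the $\mathrm T^{\ell}$ are truncated symmetric powers. Li and Yu \cite{LY} estimated the right hand side in terms of $\rk(W)$, $\I(W)$, $\I(\Omega^1_X)$ and $\Lmax(\Omega^1_X)$. These bounds do not show that $F_*$ reduces instability.

It is natural to ask which geometric condition replaces the condition on the genus. In characteristic zero, Miyaoka \cite{Mi} showed that the cotangent bundle of a non-uniruled variety is generically semipositive. In characteristic $p$ this fails already for surfaces (see \cite{E}, \cite[Section 5]{La3}). Substitutes were found by Langer for surfaces \cite[Section 5.2]{La3}, and for varieties with trivial canonical class when $p$ is large compared with $n$ \cite{La2}. We show that non-uniruledness alone nevertheless controls all Frobenius direct images. Here $X$ is \emph{uniruled} if there is a dominant rational map $\mathbb P^1\times Y\dashrightarrow X$ with $\dim Y=n-1$, separable or not.

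\begin{thm}\label{main}
Assume that $X$ is not uniruled. For every nonzero torsion free sheaf $W$ and every $e\ge1$,
$$\I(F^e_*W)\le\frac{\Lmax(W)-\Lmin(W)+d}{p^e}\le\frac{\I(W)+2d}{p^e}.$$
If $W$ is generically nef, then so is $F^e_*(\omega_X\otimes W)$.
\end{thm}

Thus $F^e_*W$, whose rank is $p^{ne}\rk(W)$, becomes semistable in the limit for every $W$. The theorem does not assert exact semistability, as the results on curves and surfaces above do, and it cannot. There are non-uniruled surfaces with $\I(F^e_*\sO_X)\ge d/(2p^e)>0$ for all $e\ge1$ (Remark \ref{example}), so the rate $p^{-e}$ is optimal. The last assertion of the theorem is a form of Miyaoka's theorem which holds in every characteristic and dimension.

We deduce Theorem \ref{main} from a result on arbitrary varieties. Put
$$\kappa=\kappa(X,H)=\inf_{\pi:Y\to X}\frac{K_Y\cdot(\pi^*H)^{n-1}}{\deg\pi},$$
where $\pi$ runs over the finite surjective purely inseparable morphisms from normal varieties. This number is finite and at most $0$. By the theorem of Miyaoka and Mori, it is $0$ unless $X$ is uniruled (Lemma \ref{kappa}).

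\begin{thm}\label{general}
Let $X$ be any smooth projective variety. For every nonzero torsion free sheaf $W$ and every $e\ge1$,
\begin{gather}
\Lmin(F^e_*(\omega_X\otimes W))\ge\frac{\Lmin(W)}{p^e}+\kappa,\label{A}\\
\mu_{\max}(F^e_*W)\le\frac{\Lmax(W)}{p^e}+\frac{d-\kappa}{2}.\label{B}
\end{gather}
Both constants are optimal for every $(X,H)$:
\begin{equation}\label{C}
\lim_{e\to\infty}\Lmin(F^e_*\omega_X)=\kappa,\qquad
\lim_{e\to\infty}\mu_{\max}(F^e_*\sO_X)=\frac{d-\kappa}{2}.
\end{equation}
\end{thm}

\begin{cor}\label{criterion}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\I(F^e_*\sO_X)\to0$ as $e\to\infty$.
\item[(ii)] $\I(F^e_*W)\le p^{-e}(\I(W)+2d)$ for all $W$ and all $e\ge1$.
\item[(iii)] $F^e_*\omega_X$ is generically nef for all $e\ge1$.
\item[(iv)] $\kappa=0$, that is, no purely inseparable cover of $X$ has negative canonical degree.
\end{itemize}
\end{cor}

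We outline the argument. A purely inseparable cover $\pi:Y\to X$ gives a subalgebra $\pi_*\sO_Y\subset F^e_*\sO_X$ for large $e$. The second formula in \eqref{C} says that these subalgebras are asymptotically as destabilizing as arbitrary subsheaves. So the problem is to construct a cover out of information on slopes. The graded pieces $W\otimes\mathrm T^{\ell}(\Omega^1_X)$ of the canonical filtration of \cite{JRXY}, \cite{S1} are not enough for this. If $\Omega^1_X$ has a negative quotient, they give an error which does not decay under iteration.

Instead we work with the algebra $\sA_j=F^j_*\sO_X$ over the perfect closure of $k(X)$. It has a smallest ideal $\fa_j$ such that
$$\Lmax\big((\sA_j/\fa_j)\otimes_{\sA_j}F^j_*W\big)\le p^{-j}\Lmax(W)\quad\text{for all }W.$$
This ideal has three properties. First, the quotient by $\fa_j$ detects the largest possible drop of $\Lmin$ under $F^j_*$ (Lemma \ref{detect}). Secondly, if $M_j$ is the field of definition of $\fa_j$, then $\sA_l/\fa_l$ is linear over $M_j$ for large $l$ (Lemma \ref{compose}). Thirdly, adjoining $M_j$ to a cover never increases its canonical degree (Lemma \ref{field}). Together they show that the fields $M_j$ give the required covers.

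The third property extends an idea of Shepherd-Barron \cite{SB}, who compared canonical classes on the inseparable cover defined by a destabilizing subsheaf. To pass from the estimates on $\Lmin$ and $\Lmax$ to \eqref{B}, we use the uniqueness of the maximal destabilizing subspace of a filtered vector space, as in Faltings--W\"ustholz \cite{FW}.

\section{Preliminaries}

We use two known results. The first is due to Langer and to Ramanan--Ramanathan.

\begin{thm}[{\cite[Theorems 2.7 and 6.1]{La1}, \cite{RR}}]\label{langer}
For a torsion free sheaf $W$ on $X$ and $l\gg0$, the Harder--Narasimhan quotients of $F^{l*}W$ are strongly semistable. The tensor product of two strongly semistable sheaves, taken modulo torsion, is strongly semistable.
\end{thm}

\begin{thm}[{\cite{MM}, \cite[Theorem II.5.8]{Ko}}]\label{mm}
Let $Y$ be a normal projective variety of dimension $n$ over $k$, with an ample divisor $H_Y$. If $K_Y\cdot H_Y^{n-1}<0$, then $Y$ is uniruled.
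\end{thm}

Theorem \ref{mm} is bend and break applied to general complete intersection curves, which lie in the smooth locus of $Y$.

Let $K=k(X)$ and $K_e=K^{1/p^e}$, and let $\KK=\bigcup_eK_e$ be the perfect closure of $K$.

\begin{defn}
A \emph{cover} is a field $M$ with $K\subset M\subset\KK$ and $[M:K]<\infty$. Let $X_M$ be the normalization of $X$ in $M$. A \emph{bundle on $M$} is a vector bundle on an open subset of $X_M$ whose complement has codimension at least two. We allow this open subset to shrink, both for bundles and for maps between them.
\end{defn}

Every torsion free sheaf on $X_M$ defines a bundle on $M$. For covers $M\subset N$, the morphism $\pi_{N/M}:X_N\to X_M$ is a finite homeomorphism, and it is flat outside codimension two. Hence bundles can be pulled back and pushed forward. We write $W_N$ for the pull-back of $W$ to $N$, and we put $\pi_M=\pi_{M/K}$ and $\pi_e=\pi_{K_e}$. The slope of a bundle $W$ on $M$ is normalized as
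$$\mu(W)=\frac{c_1(W)\cdot(\pi_M^*H)^{n-1}}{[M:K]\,\rk(W)},$$
so that $\mu(W_N)=\mu(W)$.

When we form tensor products, subbundles, quotients or maps, we tacitly pull back to a sufficiently large cover. The \emph{generic fibre} $W_{\KK}$ of a bundle is a $\KK$-vector space. Each of its subspaces is defined over some cover, where it determines a subbundle by saturation. We denote the subspace and the subbundle by the same letter. The symbols $\mu_{\max}$, $\mu_{\min}$ and $\I$ always refer to subsheaves on $X$ itself.

The $p^e$-th power map $K_e\to K$ identifies the scheme $X_{K_e}$ with $X$, and $\pi_e$ with $F^e$. A torsion free sheaf $W$ on $X$ thereby becomes a bundle $W^{[e]}$ on $K_e$, and
\begin{equation}\label{scale}
F^e_*W=\pi_{e*}W^{[e]},\qquad \mu(W^{[e]})=p^{-e}\mu(W).
\end{equation}
Every cover lies in some $K_e$. By Theorem \ref{langer}, every bundle therefore has, over a large enough cover, a filtration with strongly semistable quotients of decreasing slopes. We call it the \emph{strong filtration}, and we denote its extreme slopes by $\Lmax$ and $\Lmin$. On $X$ these agree with the numbers of the introduction, and they scale as in \eqref{scale}. We put $\Lmax(0)=-\infty$ and $\Lmin(0)=+\infty$. The following standard consequences of Theorem \ref{langer} will be used without comment.
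\begin{itemize}
\item $\Lmin(W)=-\Lmax(W^\vee)$, and both $\Lmax$ and $\Lmin$ are additive in tensor products.
\item A nonzero map $V\to W$ gives $\Lmin(V)\le\Lmax(W)$. A generically injective one gives $\Lmax(V)\le\Lmax(W)$, and a generically surjective one gives $\Lmin(V)\le\Lmin(W)$.
\item Upper bounds for $\Lmax$ and lower bounds for $\Lmin$ are preserved by extensions.
\end{itemize}

Let $\omega_M$ be the canonical bundle of the smooth locus of $X_M$, and put $d_M=\mu(\omega_M)$. Then $d_{K_e}=p^{-e}d$ and $\kappa=\inf_Md_M$. For $\pi=\pi_{N/M}$ and a bundle $W$ on $N$, duality for finite flat morphisms gives
\begin{equation}\label{dual}
(\pi_*W)^\vee\cong\pi_*(W^\vee\otimes\omega_N\otimes\omega_M^{-1}).
\end{equation}
Dualizing the subbundle $\sO\subset\pi_*\sO$ gives a surjective trace map $\pi_*\omega_N\to\omega_M$. For a line bundle $\sL$ on $N$ we have $\det\pi_*\sL=\mathrm{Nm}(\sL)\otimes\det\pi_*\sO$, hence $\mu(\pi_*\sL)=\mu(\sL)+\mu(\pi_*\sO)$. Taking $W=\sO$ in \eqref{dual}, we find
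\begin{equation}\label{mean}
\mu(\pi_{N/M*}\sO)=\frac{d_M-d_N}{2}.
\end{equation}

\begin{defn}
For covers $M\subset N$, put
\begin{align*}
\delta(N/M)&=\sup_W\big(\Lmin(W)-\Lmin(\pi_{N/M*}W)\big),\\
\delta^+(N/M)&=\sup_W\big(\Lmax(\pi_{N/M*}W)-\Lmax(W)\big),
\end{align*}
where $W$ runs over all nonzero bundles on $N$.
\end{defn}

The surjection $\pi^*\pi_*W\to W$ shows that $\delta(N/M)\ge0$. By \eqref{dual},
\begin{equation}\label{plus}
\delta^+(N/M)=\delta(N/M)+d_M-d_N.
\end{equation}
Let $T_{N/M}$ be the bundle on $N$ of derivations of $\sO_{X_N}$ over $\sO_{X_M}$.

\begin{lem}\label{delta}
Let $M\subset N\subset N'$ be covers.
\begin{itemize}
\item[(i)] $\delta(N'/N)\le\delta(N'/M)\le\delta(N'/N)+\delta(N/M)$.
\item[(ii)] $\delta(N/M)$ is finite, and it is zero if $\Lmax(T_{N/M})\le0$.
\item[(iii)] With $C=2\delta(K_1/K)$, we have $\delta(K_l/K_i)\le Cp^{-i}$ for all $l\ge i\ge0$.
\end{itemize}
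\end{lem}

\begin{proof}
(i) The pull-back of $\pi_{N'/M*}W$ to $N$ surjects onto $\pi_{N'/N*}W$, which gives the first inequality. The second follows by pushing forward in two steps.

(ii) We may assume $N\ne M$. Let $\pi=\pi_{N/M}$, and let $\fn$ be the kernel of the multiplication map $\pi^*\pi_*\sO\to\sO$. This ideal is nilpotent, and $\fn/\fn^2=\Omega^1_{X_N/X_M}$ equals $T_{N/M}^\vee$ modulo torsion. Filter $\pi^*\pi_*W$ by the saturations of the subsheaves $\fn^a\pi^*\pi_*W$. The $a$-th quotient vanishes for $a\ge[N:M]$, and it receives a generically surjective map from $(T_{N/M}^\vee)^{\otimes a}\otimes W$. So its $\Lmin$ is at least $\Lmin(W)-a\Lmax(T_{N/M})$. Both assertions follow.

(iii) The $p^i$-th power map identifies $K_{i+1}/K_i$ with $K_1/K$ and multiplies slopes by $p^i$. Hence $\delta(K_{i+1}/K_i)=p^{-i}\delta(K_1/K)$. Now apply (i) and sum the geometric series.
\end{proof}

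\begin{lem}\label{kappa}
If $M\subset K_e$ is a cover, then
$$\Lmin(F^e_*\omega_X)\le d_M,\qquad \mu_{\max}(F^e_*\sO_X)\ge\frac{d-d_M}{2}.$$
Moreover $-C\le\kappa\le0$, and $\kappa=0$ if $X$ is not uniruled.
\end{lem}

\begin{proof}
The bundle $F^e_*\omega_X=\pi_{e*}\omega_{K_e}$ surjects by the trace onto $\pi_{M*}\omega_M$, whose pull-back surjects onto $\omega_M$. This proves the first inequality. The second follows from $\pi_{M*}\sO\subset F^e_*\sO_X$ and \eqref{mean}.

The first inequality and Lemma \ref{delta}(iii) give $d_M\ge p^{-e}d-C$ for all large $e$, so $\kappa\ge-C$. Since $d_{K_e}\to0$, we have $\kappa\le0$. If $d_M<0$ for some $M$, then $X_M$ is uniruled by Theorem \ref{mm}, and so is $X$.
\end{proof}

The next lemma bounds the subsheaves of a direct image which are defined on $X$.

\begin{lem}\label{fw}
Let $M$ be a cover such that $\pi_{M*}\sO$ is generically nef. Then every nonzero bundle $V$ on $M$ satisfies
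$$\mu_{\max}(\pi_{M*}V)\le\Lmax(V)+\frac{d-d_M}{2}.$$
\end{lem}

\begin{proof}
Put $\sA=\pi_{M*}\sO$ and $A=\sA_{\KK}=\KK\otimes_KM$, and let $r=\rk(V)$. We first claim that, for every ideal $\fb\subset A$ and every $K$-subspace $E\subset M^r$,
\begin{equation}\label{ratio}
f(E):=\dim_{\KK}\big((\KK\otimes_KE)\cap\fb^{\oplus r}\big)\le\frac{\dim\fb}{\dim A}\,\dim_KE.
\end{equation}
Let $\alpha$ be the maximum of $f(E)/\dim E$ over $E\ne0$. Since
$$f(E+E')+f(E\cap E')\ge f(E)+f(E'),$$
the subspaces with $f(E)=\alpha\dim E$ are closed under sums. Let $E_0$ be the largest one. As $\fb$ is an ideal, $f(uE)=f(E)$ for $u\in M^\times$. Hence $E_0$ is an $M$-subspace, and $\KK\otimes_KE_0$ is a free direct summand of $A^r$. It meets $\fb^{\oplus r}$ in $\fb\cdot(\KK\otimes_KE_0)$. So $\alpha=\dim\fb/\dim A$, which proves \eqref{ratio}.

Each term $\fb$ of the strong filtration of $\sA$ is an ideal. Indeed, the multiplication map $\sA\otimes\fb\to\sA/\fb$ vanishes, because
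$$\Lmin(\sA\otimes\fb)\ge\Lmin(\fb)>\Lmax(\sA/\fb).$$
After pull-back to $M$ we have $\sA=\sO\oplus\fn$, where the nilpotent ideal $\fn$ is the kernel of multiplication. In particular $\Lmin(\fn)\ge0$. Let $\sG$ be a strongly semistable bundle of $\sA$-modules of slope $\lambda$, and let $\sG'\subsetneq\sG$ be the saturation of $\fn\sG$. Then $\Lmin(\sG')\ge\lambda$. So $\sG/\sG'$ is strongly semistable of slope $\lambda$, and the same holds for $\sG'$ unless it is zero. Repeating this step, we refine the strong filtration to a chain of ideals
$$0=\fb_0\subset\fb_1\subset\cdots\subset\fb_m=\sA$$
whose quotients $\sG_t=\fb_t/\fb_{t-1}$ are killed by $\fn$ and are strongly semistable of slopes $\lambda_1\ge\cdots\ge\lambda_m$.

The $\sA$-module $\pi_{M*}V$ is locally free. Hence the subbundles $\fb_t\cdot\pi_{M*}V$ filter it with quotients $\sG_t\otimes V$. Let $\sE\subset\pi_{M*}V$ be a nonzero subsheaf on $X$, and let $E\subset M^r$ be its stalk at the generic point. Put
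$$\rho_t=\frac{\dim\big((\KK\otimes_KE)\cap\fb_t^{\oplus r}\big)}{\dim E},\qquad
\sigma_t=\frac{\dim\fb_t}{\dim A}.$$
Then $\rho_t\le\sigma_t$ by \eqref{ratio}. Using the induced filtration of the pull-back of $\sE$, we get
\begin{align*}
\mu(\sE)-\Lmax(V)&\le\sum_{t=1}^m(\rho_t-\rho_{t-1})\lambda_t
=\lambda_m+\sum_{t=1}^{m-1}\rho_t(\lambda_t-\lambda_{t+1})\\
&\le\lambda_m+\sum_{t=1}^{m-1}\sigma_t(\lambda_t-\lambda_{t+1})=\mu(\sA).
\end{align*}
Finally, $\mu(\sA)=(d-d_M)/2$ by \eqref{mean}.
\end{proof}

\section{Proof of the main theorems}

For $j\ge1$, consider the bundle of algebras $\sA_j=\pi_{j*}\sO$ on $X$. Its generic fibre is the finite dimensional local $\KK$-algebra
$$A_j=\KK\otimes_KK_j,$$
and $A_j\subset A_l$ for $j\le l$. If $W$ is a bundle on $K_j$, then $\pi_{j*}W$ is a locally free $\sA_j$-module. So a proper ideal $\fa\subset A_j$ defines a quotient bundle
$$Q_{\fa}(W)=(\sA_j/\fa)\otimes_{\sA_j}\pi_{j*}W$$
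of $\pi_{j*}W$. It is a bundle on any cover over which $\fa$ is defined.

\begin{defn}
Let $\varepsilon\ge0$. A proper ideal $\fa\subset A_j$ is \emph{$\varepsilon$-admissible} if
$$\Lmax(Q_{\fa}(W))\le\Lmax(W)+\varepsilon$$
for every bundle $W$ on $K_j$. It is \emph{admissible} if it is $0$-admissible.
\end{defn}

The maximal ideal is admissible, since in that case $Q_{\fa}(W)=W$. The map $Q_{\fa\cap\fb}(W)\to Q_{\fa}(W)\oplus Q_{\fb}(W)$ is generically injective, so the $\varepsilon$-admissible ideals are closed under intersection. Thus there is a smallest one, $\fa_{j,\varepsilon}$. We write
$$\fa_j=\fa_{j,0},\qquad Q_j=Q_{\fa_j}.$$
The ideals $\fa_{j,\varepsilon}\subset\fa_j$ increase as $\varepsilon$ decreases, so they are constant for small $\varepsilon>0$. Their common value is $\varepsilon$-admissible for all $\varepsilon>0$, hence admissible. Therefore
\begin{equation}\label{eps}
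\fa_{j,\varepsilon}=\fa_j\quad\text{for all sufficiently small }\varepsilon>0.
\end{equation}

\begin{lem}\label{detect}
We have
$$\delta(K_j/K)=\sup_W\big(\Lmin(W)-\Lmin(Q_j(W))\big),$$
where $W$ runs over the nonzero bundles on $K_j$.
\end{lem}

\begin{proof}
Put $\delta=\delta(K_j/K)$. The supremum is at most $\delta$, because $Q_j(W)$ is a quotient of $\pi_{j*}W$. For the converse, take $\varepsilon>0$ as in \eqref{eps}. Choose a bundle $W_0$ on $K_j$ with
$$\Lmin(\pi_{j*}W_0)\le\Lmin(W_0)-\delta+\varepsilon.$$
Let $\varphi:\pi_{j*}W_0\to\sG$ be the last quotient in the strong filtration, so that $\mu(\sG)=\Lmin(\pi_{j*}W_0)$. Consider the proper ideal
$$\fa=\{a\in A_j\mid\varphi(au)=0\text{ for all }u\in(\pi_{j*}W_0)_{\KK}\}.$$

Let $W$ be any nonzero bundle on $K_j$. The contraction $W\otimes(W^\vee\otimes W_0)\to W_0$, followed by $\varphi$, defines a map
$$\pi_{j*}W\longrightarrow\big(\pi_{j*}(W^\vee\otimes W_0)\big)^\vee\otimes\sG.$$
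Trivializing $W$ at the generic point, we see that its generic kernel is $\fa\cdot(\pi_{j*}W)_{\KK}$. So it induces a generically injective map on $Q_{\fa}(W)$, and
\begin{align*}
\Lmax(Q_{\fa}(W))&\le\mu(\sG)-\Lmin(\pi_{j*}(W^\vee\otimes W_0))\\
&\le\mu(\sG)-\big(\Lmin(W_0)-\Lmax(W)-\delta\big)\\
&\le\Lmax(W)+\varepsilon.
\end{align*}
Thus $\fa$ is $\varepsilon$-admissible, and $\fa\supset\fa_j$ by \eqref{eps}. It follows that $\varphi$ factors through $Q_j(W_0)$. Hence $\Lmin(Q_j(W_0))\le\Lmin(W_0)-\delta+\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

Choose a basis $b_1,\dots,b_m$ of $K_j$ over $K$ such that the images of $b_1,\dots,b_r$ form a basis of $A_j/\fa_j$ over $\KK$. Then $\fa_j$ has a basis
\begin{equation}\label{basis}
f_t=1\otimes b_t-\sum_{s=1}^r c_{ts}\otimes b_s\qquad(r<t\le m)
\end{equation}
with $c_{ts}\in\KK$. Let $M_j$ be the cover generated over $K$ by the $c_{ts}$. It is the field of definition of $\fa_j$.

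\begin{lem}\label{compose}
Let $l\ge j$.
\begin{itemize}
\item[(i)] $\fa_j\subset\fa_l$.
\item[(ii)] If $M_j\subset K_l$, then $1\otimes c-c\otimes1\in\fa_l$ for all $c\in M_j$. In other words, the map $A_l\to A_l/\fa_l$ factors through $\KK\otimes_{M_j}K_l$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\fa=\fa_l\cap A_j$. For a bundle $W$ on $K_j$, the natural map $Q_{\fa}(W)\to Q_l(W_{K_l})$ is generically injective. So $\fa$ is admissible, and it contains $\fa_j$.

(ii) For a bundle $W$ on $K_j$, let $W'$ be the pull-back to $K_l$ of the bundle $Q_j(W)$ on $M_j$. We can apply $Q_l$ to $W'$, and
\begin{equation}\label{twice}
\Lmax(Q_l(W'))\le\Lmax(W')\le\Lmax(W).
\end{equation}
Consider the composite
$$\theta_W:\ \pi_{j*}W\longrightarrow\pi_{l*}\pi_l^*(\pi_{j*}W)\longrightarrow\pi_{l*}W'\longrightarrow Q_l(W').$$
Let $B$ be the quotient of $K_l\otimes_KK_j$ by the ideal spanned by the $f_t$, and write $\bar b\in B$ for the class of $1\otimes b$. For $W=\sO$, the generic fibre of $\theta_W$ is the homomorphism of $\KK$-algebras
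$$\theta:A_j\longrightarrow(A_l/\fa_l)\otimes_{K_l}B,\qquad c\otimes b\longmapsto(c\otimes1)\otimes\bar b.$$
Here $K_l$ acts on $A_l$ through the second factor, and on $B$ through the first.

Put $\fa=\ker\theta$. Once $W$ is trivialized at the generic point, $\theta_W$ becomes a direct sum of copies of $\theta$. Hence it induces a generically injective map $Q_{\fa}(W)\to Q_l(W')$. By \eqref{twice}, $\fa$ is admissible. So $\fa\supset\fa_j$, that is, $\theta(f_t)=0$ for all $t$. Since $\bar b_t=\sum_sc_{ts}\bar b_s$ in $B$, this reads
$$\sum_{s=1}^r(1\otimes c_{ts}-c_{ts}\otimes1)\otimes\bar b_s=0.$$
The elements $\bar b_1,\dots,\bar b_r$ form a basis of $B$ over $K_l$. Therefore $1\otimes c_{ts}-c_{ts}\otimes1\in\fa_l$ for all $t$ and $s$. This suffices, because the $c_{ts}$ generate $M_j$ as a $K$-algebra.
\end{proof}

\begin{lem}\label{field}
Let $S$ be any cover, and let $N=SM_j$ be the compositum in $\KK$. Then $\delta(N/S)=0$ and $d_N\le d_S$.
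\end{lem}

\begin{proof}
Consider the bundle $\sH=\mathcal Hom_{\sA_j}(\fa_j,\sA_j/\fa_j)$ on $M_j$. We claim that $\Lmax(\sH)<0$. Otherwise, over some cover, there is a nonzero subbundle $\Theta\subset\sH$ with $\Lmin(\Theta)\ge0$. Evaluation gives a nonzero $\sA_j$-linear map
$$\fa_j\longrightarrow\Theta^\vee\otimes(\sA_j/\fa_j),$$
whose kernel is an ideal $\fb\subsetneq\fa_j$. For every bundle $W$ on $K_j$, there is an exact sequence
$$0\to(\fa_j/\fb)\otimes_{\sA_j}\pi_{j*}W\to Q_{\fb}(W)\to Q_j(W)\to0.$$
Its first term maps generically injectively to $\Theta^\vee\otimes Q_j(W)$. So both outer terms have $\Lmax\le\Lmax(W)$. Thus $\fb$ is admissible, contrary to the minimality of $\fa_j$. This proves the claim.

A local section $\partial$ of $T_{N/S}$ acts through the first factor on $\sO_{X_N}\otimes_{\sO_X}\sA_j$, as a derivation of this algebra. By the Leibniz rule, the map $\fa_j\to\sA_j/\fa_j$ which sends $f$ to the class of $\partial f$ is linear over the algebra. We obtain a map of bundles $T_{N/S}\to\sH_N$. By \eqref{basis},
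$$\partial f_t=-\sum_{s=1}^r\partial(c_{ts})\otimes b_s.$$
So a derivation in the generic kernel kills all the $c_{ts}$. These generate $N$ over $S$, hence the derivation is zero. It follows that $\Lmax(T_{N/S})\le0$, and $\delta(N/S)=0$ by Lemma \ref{delta}(ii). In particular $\mu(\pi_{N/S*}\sO)\ge0$, which means $d_N\le d_S$ by \eqref{mean}.
\end{proof}

We now combine the three lemmas.

\begin{lem}\label{key}
For every $i\ge1$ there is a cover $M$ such that, with $N=MK_i$,
\begin{itemize}
\item[(i)] $\delta(M/K)=0$ and $d_N\le p^{-i}d$;
\item[(ii)] $\delta(K_l/K)\le\delta(K_l/M)$ for all sufficiently large $l$;
\item[(iii)] $\delta^+(N/M)\le0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{compose}(i), the ideals $\fa_l\cap A_i$ for $l\ge i$ form an increasing sequence in the finite dimensional algebra $A_i$. Choose $j\ge i$ such that
$$\fa_l\cap A_i=\fa_j\cap A_i\qquad\text{for all }l\ge j,$$
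and put $M=M_j$. Then (i) is Lemma \ref{field} for $S=K$ and $S=K_i$.

Let $l\ge j$ be so large that $M\subset K_l$. By Lemma \ref{compose}(ii), for every bundle $V$ on $K_l$ the map $\pi_{l*}V\to Q_l(V)$ factors through a surjection
\begin{equation}\label{factor}
\pi_{K_l/M*}V\longrightarrow Q_l(V).
\end{equation}
Hence $\Lmin(Q_l(V))\ge\Lmin(V)-\delta(K_l/M)$, and (ii) follows from Lemma \ref{detect}.

To prove (iii), let $\mathfrak m$ be the kernel of the surjection $M\otimes_KK_i\to N$. It is a maximal ideal, and $\KK\otimes_M\mathfrak m$ is the kernel of the surjection $A_i\to\KK\otimes_MN$. By Lemma \ref{compose}(ii),
$$\KK\otimes_M\mathfrak m\subset\fa_l\cap A_i=\fa_j\cap A_i.$$
The right hand side is a proper ideal of $A_i$, and it is defined over $M$ because $\fa_j$ is. Since $\mathfrak m$ is maximal, the inclusion is an equality. This means that
$$\KK\otimes_MN\longrightarrow A_l/\fa_l$$
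is injective. Now let $W$ be a bundle on $N$, and apply \eqref{factor} to $V=W_{K_l}$. The composite
$$\pi_{N/M*}W\longrightarrow\pi_{K_l/M*}W_{K_l}\longrightarrow Q_l(W_{K_l})$$
is generically a direct sum of copies of that injection. As $\fa_l$ is admissible, we get $\Lmax(\pi_{N/M*}W)\le\Lmax(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $i\ge1$, take $M$ and $N$ from Lemma \ref{key}, and let $l$ be large. By Lemma \ref{delta},
\begin{equation}\label{small}
\delta(K_l/N)\le\delta(K_l/K_i)\le Cp^{-i}.
\end{equation}
By \eqref{plus} and Lemma \ref{key},
$$\delta(N/M)\le d_N-d_M\le p^{-i}d-\kappa.$$
Consequently
$$\delta(K_l/K)\le\delta(K_l/M)\le\delta(K_l/N)+\delta(N/M)\le(C+d)p^{-i}-\kappa.$$
Since $i$ is arbitrary, we conclude that
\begin{equation}\label{limsup}
\limsup_{l\to\infty}\delta(K_l/K)\le-\kappa.
\end{equation}

Let $U=W^{[e]}$, a bundle on $K_e$. For $l\ge e$, the trace gives a surjection
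$$\pi_{l*}(\omega_{K_l}\otimes U_{K_l})\longrightarrow\pi_{e*}(\omega_{K_e}\otimes U)=F^e_*(\omega_X\otimes W).$$
Hence
$$\Lmin(F^e_*(\omega_X\otimes W))\ge p^{-e}\Lmin(W)+p^{-l}d-\delta(K_l/K).$$
Letting $l\to\infty$ and using \eqref{limsup}, we obtain \eqref{A}.

For \eqref{B}, return to $i$, $M$, $N$ and a large $l\ge e$, and put $V=\pi_{K_l/M*}U_{K_l}$. By \eqref{plus}, \eqref{small} and Lemma \ref{key}(i),
$$\delta^+(K_l/N)=\delta(K_l/N)+d_N-p^{-l}d\le(C+2|d|)p^{-i}.$$
Since $\delta^+(N/M)\le0$, pushing forward in two steps gives
$$\Lmax(V)\le p^{-e}\Lmax(W)+(C+2|d|)p^{-i}.$$
The bundle $F^e_*W=\pi_{e*}U$ is contained in $\pi_{l*}U_{K_l}=\pi_{M*}V$. Lemma \ref{fw} applies because $\delta(M/K)=0$. Together with $d_M\ge\kappa$, it yields
$$\mu_{\max}(F^e_*W)\le p^{-e}\Lmax(W)+(C+2|d|)p^{-i}+\frac{d-\kappa}{2}.$$
Letting $i\to\infty$ proves \eqref{B}.

Finally, \eqref{A} and \eqref{B} for $W=\sO_X$ bound the two sequences in \eqref{C} on one side. Every cover lies in $K_e$ for all large $e$, so Lemma \ref{kappa} gives the opposite bounds in the limit.
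\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{kappa} we have $\kappa=0$, and this is all we use. The assertion on generic nefness is then \eqref{A}.

By \eqref{dual}, the dual of $F^e_*W$ is $F^e_*(W^\vee\otimes\omega_X^{1-p^e})$. Applying \eqref{B} to both sheaves, we get
$$\mu_{\max}(F^e_*W)\le\frac d2+\frac{\Lmax(W)}{p^e},\qquad
\mu_{\min}(F^e_*W)\ge\frac d2+\frac{\Lmin(W)-d}{p^e}.$$
Subtracting gives the first inequality of the theorem.

For the second, choose $l\ge1$ and a strongly semistable quotient $F^{l*}W\to\sG$ of slope $p^l\Lmin(W)$. The adjoint map $W\to F^l_*\sG$ is nonzero. By \eqref{B},
$$\mu_{\min}(W)\le\mu_{\max}(F^l_*\sG)\le\Lmin(W)+\frac d2.$$
The same inequality for $W^\vee$ says that $\Lmax(W)\le\mu_{\max}(W)+d/2$. Hence $\Lmax(W)-\Lmin(W)\le\I(W)+d$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
We have just shown that (iv) implies (ii) and (iii), and (ii) clearly implies (i). Recall that $\kappa\le0$. The first formula in \eqref{C} shows that (iii) implies (iv). By \eqref{mean}, $\mu(F^e_*\sO_X)=(1-p^{-e})d/2$. So the second formula in \eqref{C} gives $\liminf_e\I(F^e_*\sO_X)\ge-\kappa/2$, and (i) implies (iv).
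\end{proof}

The positivity statement extends to all finite morphisms and to jet bundles.

\begin{cor}\label{further}
Assume that $X$ is not uniruled.
\begin{itemize}
\item[(i)] If $f:Y\to X$ is a finite surjective morphism from a normal variety, separable or not, then $f_*\omega_Y$ is generically nef.
\item[(ii)] For every vector bundle $W$ and every $m\ge0$, the bundle of $m$-jets satisfies $\Lmin(J^m(\omega_X\otimes W))\ge\Lmin(W)$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Choose $l\ge1$ such that the compositum $k(Y)K_l$ is separable over $K_l$. Let $g:Y'\to X_{K_l}$ be the normalization in this field. We have $\Lmax(g_*\sO_{Y'})\le0$. Otherwise the first term of the strong filtration would have square zero, for reasons of slope, whereas $\KK\otimes_{K_l}k(Y')$ is reduced. Thus $(g_*\sO_{Y'})^\vee$ is generically nef. By Theorem \ref{main}, so is
$$\pi_{l*}g_*\omega_{Y'}=\pi_{l*}\big(\omega_{K_l}\otimes(g_*\sO_{Y'})^\vee\big).$$
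The trace of $Y'\to Y$ maps this bundle generically onto $f_*\omega_Y$.

(ii) For $p^e>m$, the bundle $J^m(\omega_X\otimes W)$ is a quotient of $F^{e*}F^e_*(\omega_X\otimes W)$. Apply \eqref{A} with $\kappa=0$.
\end{proof}

\begin{rmk}\label{example}
The following surface shows that the estimates are sharp. Let $E$ be a supersingular elliptic curve and $A=E\times E$. Let $\partial_1$, $\partial_2$ be nonzero invariant vector fields along the two factors, so that $\partial_1^p=\partial_2^p=0$. Take a nonconstant rational function $s$ on the first factor, and put
$$v=\partial_1+s^p\partial_2.$$
Then $v^p=0$. Since $s$ defines a morphism $A\to\mathbb P^1$, the field $v$ spans a line subbundle $\sO_A(-D)\subset T_A$, where $D>0$ is the polar divisor of $s^p$. By \cite{E}, the quotient $X$ of $A$ by this foliation is smooth, the map $\pi:A\to X$ is purely inseparable of degree $p$, and $\pi^*K_X=(p-1)D$. Hence $d>0$ for every $H$. The surface $X$ is finite over the Frobenius twist of $A$, so it is not uniruled.

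The cover $M=k(A)$ lies in $K_1$ and has $d_M=0$. By Lemma \ref{kappa} and Theorem \ref{general}, for every $e\ge1$,
$$\Lmin(F^e_*\omega_X)=0,\qquad\mu_{\max}(F^e_*\sO_X)=\frac d2=\mu(F^e_*\sO_X)+\frac{d}{2p^e}.$$
So \eqref{A} and \eqref{B} are equalities for $W=\sO_X$ and all $e\ge1$. The bundle $F^e_*\sO_X$ is never semistable, and
$$\frac{d}{2p^e}\le\I(F^e_*\sO_X)\le\frac{d}{p^e}.$$
\end{rmk}

\begin{rmk}
The conditions of Corollary \ref{criterion} also hold whenever $\Omega^1_X$ is generically nef, whether or not $X$ is uniruled. Indeed, then $C=0$ by Lemma \ref{delta}(ii), and $\kappa=0$ by Lemma \ref{kappa}. They fail whenever $d<0$, since $\kappa\le d$.
\end{rmk}

\end{document}
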